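\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\tP}{{}^t\!P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\title{Local Solvability and Hypoellipticity\\ of Evolution Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
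L. Nirenberg and F. Treves characterized the locally solvable
nondegenerate differential operators of first order.
We give a necessary and sufficient condition for the local solvability of
$\partial_t-a(t,D_x)$, where $a$ has arbitrary order and smooth complex coefficients.
For analytic coefficients, we show that both local solvability and hypoellipticity
can be read off from the localizations of the operator at infinity.
We also determine the systems $\partial_t-A(t,D_x)$ with smooth coefficients
which are hypoelliptic together with their transposes.
\end{abstract}

\section{Introduction}
In 1957, H. Lewy found a linear differential equation without local solutions \cite{Lew57}.
For operators of principal type, local solvability is now understood through the sign
conditions of L. Nirenberg and F. Treves \cite{NT, BF73, Den06}.
In 1971, Y. Kannai showed that $\partial_t+t\partial_x^2$ is hypoelliptic
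but not locally solvable \cite{Kan71}.
This operator is not of principal type.
Like the Lewy operator in suitable coordinates, it has the form
\begin{equation}\label{eq:P}
P=\partial_t-a(t,D_x),\qquad
a(t,\xi)=\sum_{|\alpha|\leq d}a_\alpha(t)\xi^\alpha,\qquad D_x=-i\partial_x ,
\end{equation}
where $x\in\RR^n$, $t$ runs through an open interval $I$,
and $a_\alpha\in C^\infty(I;\CC)$.

The problem of extending the Nirenberg--Treves condition to evolution operators of higher
order was studied by T. Okaji \cite{Oka83},
by F. Colombini, L. Pernazza and F. Treves \cite{CPT03},
by F. Colombini, P. Cordaro and L. Pernazza \cite{CCP10},
and by N. Dencker \cite{Den17, Den24}.
Their hypoellipticity was studied by M. Miyake \cite{Miy75, Miy76}
and T. Matsuzawa \cite{Mat77}, among others.
These works impose hypotheses on the order or on the structure of the symbol,
while many of them allow the coefficients to depend on $x$.
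To our knowledge, neither property has been characterized for the whole class \eqref{eq:P},
even for polynomial coefficients.
The difficulty is to localize in $x$.
In Sobolev spaces over all of $\RR^n$, the Fourier transform reduces $P$ to an ordinary
differential operator, and $\Im a(t,\xi)$ plays no role.
The local problem does depend on $\Im a(t,\xi)$,
because dispersion can restore solvability (Example \ref{ex}).

In this paper, we solve the local solvability problem for all operators \eqref{eq:P}.
Let $c,t_1\in I$, $\xi\in\RR^n$ with $|\xi|\geq3$, and $N>0$.
We say that $t_1$ \emph{damps $(c,\xi)$ to order $N$} if,
for all $\zeta\in\CC^n$ with $|\zeta-\xi|\leq N\log|\xi|$, we have
\begin{align*}
\Re\int_c^{s}a(t,\zeta)\,dt&\geq-\log|\xi|
\quad\text{for all $s$ between $c$ and $t_1$},\\
\Re\int_c^{t_1}a(t,\zeta)\,dt&\geq N\log|\xi| .
\end{align*}
Our first main theorem is the following.

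\begin{theorem}\label{thm:A}
The operator \eqref{eq:P} fails to be locally solvable at $(t_0,x_0)$ if and only if,
for every $N\geq3$, there exist $\xi\in\RR^n$ with $|\xi|\geq N$ and points
$t_-<c<t_+$ of $I$ within distance $1/N$ of $t_0$
such that both $t_-$ and $t_+$ damp $(c,\xi)$ to order $N$.
\end{theorem}

For analytic coefficients the criterion takes an algebraic form.
For $c\in I$, $\xi\in\RR^n$ and $\tau>0$, we set
\[
a_{c,\xi,\tau}(\sigma,\eta):=
\tau\big(a(c+\tau\sigma,\xi+\eta)-i\Im a(c+\tau\sigma,\xi)\big).
\]
A \emph{localization} of $P$ at $t_0\in I$ is a locally uniform limit $b(\sigma,\eta)$
on $\RR\times\CC^n$ of these functions, along a sequence with
$c\to t_0$, $\tau\to0$ and $|\xi|\to\infty$.
If the $a_\alpha$ are analytic, every localization is a polynomial (Lemma \ref{lem:jet}).
A localization which does not depend on $\eta$ is real.
We call it \emph{positive} (resp.\ \emph{negative}) if, as a polynomial in $\sigma$,
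it has odd degree and positive (resp.\ negative) leading coefficient.
A localization which depends on $\eta$ is neither positive nor negative.

\begin{theorem}\label{thm:B}
Assume that the coefficients of \eqref{eq:P} are real analytic on $I$.
\begin{itemize}
\item[\rm(1)] $P$ is locally solvable at $(t_0,x_0)$ if and only if
it has no positive localization at $t_0$.
\item[\rm(2)] $P$ is hypoelliptic on $I\times\RR^n$ if and only if the following hold:
\begin{itemize}
\item[\rm(i)] $\sup_{t\in J}|\Re a(t,\xi)|\to\infty$ as $|\xi|\to\infty$ in $\RR^n$,
for every compact interval $J\subset I$ of positive length,
\item[\rm(ii)] no localization at any point of $I$ depends on $\eta$,
\item[\rm(iii)] no localization at any point of $I$ is negative.
\end{itemize}
\end{itemize}
\end{theorem}

Finally, let $P=\partial_t-A(t,D_x)$, where $A$ is an $m\times m$ matrix of symbols
as in \eqref{eq:P}. Denote by $Y(t,s,\zeta)$ the solution of
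$\partial_tY=A(t,\zeta)Y$ with $Y(s,s,\zeta)=1$,
and by $Y_j$ its $j$-th exterior power $(0\leq j\leq m)$.

\begin{theorem}\label{thm:C}
For a system $P$ with smooth coefficients, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $P$ and its transpose $\tP$ are hypoelliptic on $I\times\RR^n$.
\item[\rm(b)] For every $t_0\in I$, there exist a compact interval $J\subset I$ with $t_0$
in its interior and $M>0$ with the following property.
For every $N>0$ and every sufficiently large $\zeta\in\CC^n$ with
$|\Im\zeta|\leq N\log|\zeta|$, there is $k\in\{0,\dots,m\}$ such that
\begin{align*}
\|Y_k(t,r,\zeta)\|\,\|Y_k(r,s,\zeta)\|&\leq|\zeta|^{M}\,\|Y_k(t,s,\zeta)\|,\\
\|Y_j(t,s,\zeta)\|&\leq|\zeta|^{M-N(t-s)}\,\|Y_k(t,s,\zeta)\|\qquad(j\neq k)
\end{align*}
for all $s\leq r\leq t$ in $J$.
\end{itemize}
\end{theorem}

Through companion matrices, Theorem \ref{thm:C} applies to every scalar operator
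$D_t^m+\sum_{j<m}a_j(t,D_x)D_t^j$.
If such an operator is formally self-adjoint, (b) characterizes its hypoellipticity.
This class contains the infinitely degenerate operators
$D_t^{2l}+f(t)D_{x_1}^{2l}+g(t)D_{x_2}^{2l}$, for which criteria were obtained
under additional hypotheses by S. Kusuoka and D. Stroock \cite{KS85},
Y. Morimoto \cite{Mor87} and T. Hoshiro \cite{Hos88, Hos89}.

\begin{remark}
\begin{itemize}
\item[(1)] Balls of logarithmic radius appear in L. Ehrenpreis's work on convolution
equations \cite{Ehr60}. Our localizations are modelled on L. H\"ormander's localizations
at infinity \cite[Chapters 10, 11]{Hor83} and on the limit operators of B. Helffer and
J. Nourrigat \cite{HN85}. Splittings of linear cocycles are detected by singular values
in \cite{BG09}.
\item[(2)] We do not treat coefficients depending on $x$.
For systems, we characterize neither local solvability nor the hypoellipticity of $P$ alone.
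\end{itemize}
\end{remark}

\section{Preliminary Notions and Estimates}
This section fixes the notation and collects the tools common to the three theorems.
Here $P=\partial_t-A(t,D_x)$ may be a system. We assume $d\geq1$.

\subsection{Notation}
We call $P$ \emph{locally solvable} at a point if the point has a neighborhood $\Omega$
with $C_c^\infty(\Omega)\subset P\mathcal D'(\Omega)$.
We call it \emph{hypoelliptic} if every locally defined distribution $u$ is smooth
wherever $Pu$ is. By translation invariance we take $x_0=0$. We set
\[
J_\delta:=[t_0-\delta,t_0+\delta],\qquad
X_\delta:=\{x\in\RR^n\mid|x|<\delta\},\qquad
\Omega_\delta:=(t_0-\delta,t_0+\delta)\times X_\delta ,
\]
and denote by $B(\xi,\rho)$ the ball in $\CC^n$ with center $\xi$ and radius $\rho$.
Throughout the paper,
\[
\lambda:=|\xi|,\qquad L:=\log\lambda .
\]
Estimates are meant for sufficiently large $\lambda$. Constants $C$ may depend on all the
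parameters fixed beforehand, but not on $\xi$. Indices of sequences are omitted.
The transpose acts on row vectors by
$\tP w=-\partial_tw-\sum_\alpha((-D_x)^\alpha w)A_\alpha(t)$.

\subsection{A Priori Inequalities}
\begin{fact}[{\cite[Lemma 6.1.2]{Hor63}}]\label{fact:solv}
If a scalar operator $P$ is locally solvable at $(t_0,0)$, there exist $\delta,j,C$ such that
\[
\Big|\int fw\,dt\,dx\Big|\leq C\|f\|_{C^j}\|\tP w\|_{C^j}
\qquad\big(f,w\in C_c^\infty(\Omega_\delta)\big).
\]
\end{fact}

The next lemma is also classical (see \cite[Chapter 52]{Tre67}).

\begin{lemma}\label{lem:hyp}
Let $P$ be hypoelliptic and let $\Omega\Subset I\times\RR^n$ be open.
\begin{itemize}
\item[\rm(1)] For every compact $K\subset\Omega$ and every $l$, there exist $j,C$ such that
\[
\|u\|_{C^l(K)}\leq C\big(\|Pu\|_{C^j(\Omega)}+\|u\|_{C^0(\Omega)}\big)
\qquad\big(u\in C^\infty(\Omega)\big).
\]
\item[\rm(2)] A set of solutions of $Pu=0$ which is bounded in some
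$H^{-l}_{\rm loc}(\Omega)$ is bounded in $C^\infty(\Omega)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $F=C^0(\Omega)$ or $F=H^{-l}_{\rm loc}(\Omega)$, the Fr\'echet space
$\{u\in F\mid Pu\in C^\infty(\Omega)\}$ equals $C^\infty(\Omega)$ as a set.
The two topologies agree by the open mapping theorem.
\end{proof}

\subsection{Wave Packets}
In this subsection, we attach to a holomorphic function on $B(\xi,NL)$ a test function
with small support. Fix $\delta>0$. We use Ehrenpreis's cutoff functions
\cite[Theorem 1.4.2]{Hor83}: there exist $C_0\geq1$ and
$\chi_\mu\in C_c^\infty(X_\delta)$ $(\mu=1,2,\dots)$, equal to $1$ on $X_{\delta/2}$, with
\[
|D^\alpha\chi_\mu|\leq(C_0\mu)^{|\alpha|}\qquad(|\alpha|\leq2\mu).
\]
Set $\kappa:=(4e\sqrt n\,C_0)^{-1}$. Note that $\kappa<1$ depends only on $\delta$ and $n$.
Fix $N>0$, put $B:=B(\xi,NL)$, and let $\mu$ be any integer with
\begin{equation}\label{eq:mu}
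\kappa NL\leq\mu\leq2\kappa NL .
\end{equation}
For a bounded holomorphic matrix function $g$ on $B$ with supremum norm $|g|_B$, we set
\[
Tg(x):=e^{-i\xi\cdot x}\sum_{|\alpha|\leq\mu}
\frac{g^{(\alpha)}(\xi)}{\alpha!}\,(-D)^\alpha\chi_\mu(x).
\]
This function is supported in $X_\delta$ and equals $e^{-i\xi\cdot x}g(\xi)$ on $X_{\delta/2}$.

\begin{lemma}\label{lem:T}
For every $j$ and every matrix polynomial $p=\sum_{|\alpha|\leq d}p_\alpha\zeta^\alpha$, we have
\begin{gather*}
\|e^{i\xi\cdot x}Tg\|_{C^j}\leq CL^j|g|_B,\qquad \|Tg\|_{C^j}\leq C\lambda^j|g|_B,\\
\Big\|T(gp)-\sum_\alpha\big((-D)^\alpha Tg\big)p_\alpha\Big\|_{C^j}
\leq C\lambda^{j-\kappa N}|g|_B|p|_B .
\end{gather*}
\end{lemma}
\begin{proof}
Cauchy's inequalities give $|g^{(\alpha)}(\xi)|/\alpha!\leq|g|_B(\sqrt n/NL)^{|\alpha|}$,
and \eqref{eq:mu} gives $C_0\mu\sqrt n/NL\leq1/2e$.
Hence the term of index $\alpha$ in $e^{i\xi\cdot x}Tg$ has $C^j$ norm at most
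$CL^j(2e)^{-|\alpha|}|g|_B$. This proves the first line.
The difference in the second line equals
\[
-e^{-i\xi\cdot x}\sum_{|\alpha|\leq\mu,\ |\beta|\leq d,\ |\alpha+\beta|>\mu}
\frac{g^{(\alpha)}(\xi)}{\alpha!}\frac{p^{(\beta)}(\xi)}{\beta!}\,(-D)^{\alpha+\beta}\chi_\mu .
\]
We estimate it in the same way. The sum of $(2e)^{-|\alpha+\beta|}$ over these indices is
at most $4^ne^{-\mu}\leq4^n\lambda^{-\kappa N}$.
\end{proof}

The following proposition will give the sufficiency parts of
Theorems \ref{thm:B} (2) and \ref{thm:C}.

\begin{proposition}\label{prop:par}
Assume that for every $t_0\in I$ there is $M\geq0$ with the following property.
For all small $\delta>0$, all $N>0$, all $|\xi|\geq\lambda_0(\delta,N)$ and all $c\in J_\delta$,
there is a piecewise $C^1$ function $G(s)$, supported in $J_{2\delta}$ and with values in the
bounded holomorphic $m\times m$ matrices on $B=B(\xi,NL)$, such that $|G(s)|_B\leq\lambda^M$ and
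\[
-\partial_sG-GA(s,\zeta)=\delta_c+R .
\]
Here $\delta_c$ is the Dirac measure times the identity matrix, and $R$ is a measure in $s$
of total variation at most $\lambda^{-N}$ for the norm $|\cdot|_B$.
Then $P$ is hypoelliptic.
\end{proposition}
\begin{proof}
Suppose that $Pu=f$ is smooth near $J_{2\delta}\times\overline{X_\delta}$.
Locally $u$ belongs to a mixed Sobolev space $H^{-l}_tH^{-l}_x$.
The equation gains one derivative in $t$ at the cost of $d$ derivatives in $x$.
Iterating, we find $j$ such that $u$ is a $C^1$ function of $t$, near $J_{2\delta}$,
with values in the dual of $(C_c^\infty(X_\delta),\|\cdot\|_{C^j})$.

The derivative of $s\mapsto\langle TG(s),u(s)\rangle$ has integral zero.
By Lemma \ref{lem:T} and $T1=e^{-i\xi\cdot x}\chi_\mu$, we therefore have
\[
\widehat{\chi_\mu u}(c,\xi)=\int\langle TG(s),f(s)\rangle\,ds+O(\lambda^{M+j+d-\kappa N}),
\]
where the hat denotes the Fourier transform in $x$.
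The integral is $O(\lambda^{-l})$ for every $l$, by integration by parts in $x$
and the first estimate of Lemma \ref{lem:T}. Thus
$\widehat{\chi_\mu u}(c,\xi)=O(\lambda^{M+j+d-\kappa N})$,
uniformly for $c\in J_\delta$ and for $\mu$ satisfying \eqref{eq:mu}.

Let $\chi\in C_c^\infty(X_{\delta/2})$. For large $\xi_0$, a single $\mu$ satisfies
\eqref{eq:mu} for all $\xi$ with $|\xi-\xi_0|\leq|\xi_0|/2$. For the other $\xi$ we use
$|\widehat{\chi_\mu u}(c,\xi)|\leq C(\mu+|\xi|)^j$.
Since $\widehat{\chi u}=(2\pi)^{-n}\widehat\chi*\widehat{\chi_\mu u}$, we obtain
$\widehat{\chi u}(c,\xi_0)=O(|\xi_0|^{M+j+d-\kappa N})$.
As $N$ is arbitrary, all $x$-derivatives of $u$ are bounded near $(t_0,0)$.
The equation then shows that $u$ is smooth there.
\end{proof}

\subsection{Semianalytic Sets}
We need the curve selection lemma and the {\L}ojasiewicz inequality.

\begin{fact}[\cite{Hir73, BM88}]\label{fact:sa}
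Let $Z$ be a semianalytic subset of a real analytic manifold.
\begin{itemize}
\item[\rm(1)] For $z\in\overline Z$, there is an analytic curve $z(\epsilon)$,
$|\epsilon|<1$, with $z(0)=z$ and $z(\epsilon)\in Z$ for $\epsilon>0$.
\item[\rm(2)] Suppose that $\overline Z$ is compact, and that $F_1,F_2$ are analytic functions
such that $F_2$ vanishes on $\overline Z\cap\{F_1=0\}$.
Then $|F_2|\leq C|F_1|^\gamma$ on $\overline Z$ for some $C,\gamma>0$.
\end{itemize}
\end{fact}

\section{Main Results for Scalar Operators}
In this section, $P$ is the operator \eqref{eq:P}, and we prove
Theorems \ref{thm:A} and \ref{thm:B}. When $c$ and $\xi$ are given, we write
\[
\psi(s,\eta):=\int_c^sa(t,\xi+\eta)\,dt\qquad(\eta\in\CC^n).
\]
A \emph{cutoff for $[t_-,t_+]$} is a smooth function $0\leq\theta(s)\leq1$ which equals $1$
on $[t_-,t_+]$, is supported within distance $\lambda^{-d}$ of this interval,
and satisfies $|\theta^{(j)}|\leq C_j\lambda^{dj}$.
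On the two collars which carry $\theta'$, we have
$\psi(s,\eta)=\psi(t_\pm,\eta)+O(1)$ for $|\eta|\leq\lambda$.

\subsection{Local Solvability for Smooth Coefficients}
Theorem \ref{thm:A} is the combination of the next two propositions.

\begin{proposition}
If the condition of Theorem \ref{thm:A} holds, then $P$ is not locally solvable at $(t_0,0)$.
\end{proposition}
\begin{proof}
Suppose the contrary. Take $\delta$ and $j$ from Fact \ref{fact:solv}, and fix $N$ with
$\kappa N>1+2d(j+1)$. Damping to some order implies damping to every lower order.
Hence there is a sequence of data $(\xi,t_-,c,t_+)$ of order $N$ with
$\lambda\to\infty$ and $t_\pm\to t_0$.

Let $g(s,\xi+\eta):=e^{-\psi(s,\eta)}$, let $\theta$ be a cutoff for $[t_-,t_+]$,
and put $w:=\theta(s)\,Tg(s)$. Then $w\in C_c^\infty(\Omega_\delta)$.
We have $|g(s)|_B\leq C\lambda$ on the support of $\theta$,
and $|g(s)|_B\leq C\lambda^{-N}$ on that of $\theta'$. Since $\partial_sg=-ag$,
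\[
\tP w=-\theta'\,Tg+\theta\big(T(ag)-a(s,-D_x)Tg\big).
\]
Each $s$-derivative of $\theta$ or $g$ costs a factor $O(\lambda^d)$.
Lemma \ref{lem:T} thus gives $\|\tP w\|_{C^j}\leq C\lambda^{1+d(j+1)-\kappa N}$.

Choose $\chi\in C_c^\infty(X_{\delta/2})$ with integral $1$, and
$0\leq\phi\in C_c^\infty((-1,1))$ with $\phi(0)=1$. Set
\[
f:=\phi\big(\lambda^d(s-c)\big)\,e^{\psi(s,0)+i\xi\cdot x}\chi(x).
\]
Then $\|f\|_{C^j}\leq C\lambda^{dj}$, and
$\int fw=\int\phi(\lambda^d(s-c))\theta(s)\,ds\geq C^{-1}\lambda^{-d}$.
This contradicts Fact \ref{fact:solv} as $\lambda\to\infty$.
\end{proof}

\begin{proposition}
If $P$ is not locally solvable at $(t_0,0)$, then the condition of Theorem \ref{thm:A} holds.
\end{proposition}
\begin{proof}
Fix $N\geq3$ and put $K:=3N+2$. Choose $\delta>0$ with $J_\delta\subset I$ and
$4^{n+1}N\delta\leq1/2$. Let $j$ be a large integer, specified below.
For $w\in C_c^\infty(\Omega_\delta)$, set
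\[
g(s,\zeta):=\int e^{i\zeta\cdot x}w(s,x)\,dx,\qquad
h(s,\zeta):=\int e^{i\zeta\cdot x}\,\tP w(s,x)\,dx=-\partial_sg-a(s,\zeta)g .
\]
An estimate $\sup_{J_\delta\times\RR^n}|g|\leq C\|\tP w\|_{C^j}$ for all $w$ would imply
solvability in $\Omega_\delta$, by Parseval's formula and the Hahn--Banach theorem.
Hence there is a sequence of functions $w$ with $\sup_{J_\delta\times\RR^n}|g|=1$ and
$\|\tP w\|_{C^j}\to0$. Choose $(c,\xi)$ with $|g(c,\xi)|=1$.
Gronwall's inequality shows that $\xi$ has no bounded subsequence.
By the Phragm\'en--Lindel\"of principle and by integration by parts, respectively,
\begin{equation}\label{eq:PW}
|g(s,\zeta)|\leq e^{\delta|\Im\zeta|},\qquad
|h(s,\zeta)|\leq C(1+|\zeta|)^{-j}e^{\delta|\Im\zeta|}.
\end{equation}

Put $\rho:=2NL$ and $\varphi:=-\Re\psi$.
Let $t_+$ be the first time $s>c$ at which one of the following holds:
\[
\text{(I)}\ \ \varphi(s,0)=-KL,\qquad
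\text{(II)}\ \ \max_{|\eta|\leq\rho}\varphi(s,\eta)=L,\qquad
\text{(III)}\ \ s=t_0+\delta .
\]
We shall exclude (II) and (III).

Let $s\in[c,t_+]$. The harmonic polynomial $L-\varphi(s,\cdot)$ has degree at most $d$
and is nonnegative on $B(0,\rho)$, where its mean value is at most $(K+1)L$.
By the equivalence of norms on polynomials of degree at most $d$, we get
$|\varphi(s,\cdot)|\leq C_1(K+1)L$ on $B(0,2\rho)$, with $C_1$ depending only on $n$ and $d$.
Duhamel's formula and \eqref{eq:PW} now give, for $|\eta|\leq2\rho$,
\begin{equation}\label{eq:Duh}
\big|g(s,\xi+\eta)-e^{-\psi(s,\eta)}g(c,\xi+\eta)\big|
\leq C\lambda^{2C_1(K+1)+4N\delta-j}\leq\lambda^{-K-1},
\end{equation}
provided that $j$ was chosen large enough.
At $\eta=0$ this yields $|g(s,\xi)|\geq\lambda^{-K}-\lambda^{-K-1}>0$.
Since $g(t_0+\delta,\cdot)=0$, case (III) does not occur.

Next, the function $v(\eta):=2\delta\rho-\log|g(c,\xi+\eta)|$ is superharmonic and
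nonnegative on $B(0,2\rho)$, and $v(0)=2\delta\rho$.
By \eqref{eq:PW} and \eqref{eq:Duh}, we have $\varphi(s,\cdot)\leq\log2+v$ on this ball.
For $|\eta|\leq\rho$, the value $\varphi(s,\eta)$ is the mean of $\varphi(s,\cdot)$ over
$B(\eta,\rho)$. It is therefore at most $4^n$ times the mean of $\log 2+v$ over $B(0,2\rho)$, so
\[
\varphi(s,\eta)\leq4^n(\log2+2\delta\rho)\leq4^n\log2+L/2<L .
\]
This excludes (II).

Hence $\varphi(t_+,0)=-KL$. Harnack's inequality on complex lines through $0$ gives
$L-\varphi(t_+,\eta)\geq(K+1)L/3=(N+1)L$ for $|\eta|\leq\rho/2=NL$.
Thus $t_+$ damps $(c,\xi)$ to order $N$.
The same argument for $s<c$ gives $t_-$.
\end{proof}

\subsection{Localizations at Infinity}
For the rest of this section, the coefficients are real analytic.
We first show that localizations are controlled by a finite jet.
Let $J\subset I$ be a compact interval of positive length, and let $J'\subset I$ be
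a compact interval containing $J$ in its interior.

Let $V$ be the complex vector space spanned by the functions $\Re a_\alpha$ and $\Im a_\alpha$.
It has finite dimension, and no nonzero element vanishes to infinite order at a point.
By compactness there exist $r,C$ such that
\begin{equation}\label{eq:V}
\|v\|_{C^{r+1}(J')}\leq C\sum_{j\leq r}|v^{(j)}(c)|\qquad(v\in V,\ c\in J).
\end{equation}
Let $E$ be the space of polynomials of degree at most $r$ in $\sigma$ and at most $d$ in $\eta$,
with the Euclidean norm of the coefficients.
Denote by $p_{c,\xi,\tau}\in E$ the Taylor polynomial of $a_{c,\xi,\tau}$ of order $r$
at $\sigma=0$.

\begin{lemma}\label{lem:jet}
For $c\in J$, $0<\tau\leq1$ and $c+\tau\sigma\in J'$, we have
\begin{equation}\label{eq:jet}
|a_{c,\xi,\tau}(\sigma,\eta)-p_{c,\xi,\tau}(\sigma,\eta)|
\leq C\tau\,\|p_{c,\xi,\tau}\|\,|\sigma|^{r+1}(1+|\eta|)^d .
\end{equation}
Along a sequence with $c\in J$ and $\tau\to0$, the functions $a_{c,\xi,\tau}$ converge locally
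uniformly if and only if the $p_{c,\xi,\tau}$ converge in $E$, and the limits agree.
\end{lemma}
\begin{proof}
The coefficient of each $\eta^\alpha$ in $a_{c,\xi,\tau}$ is $\tau v(c+\tau\sigma)$ with $v\in V$.
By \eqref{eq:V}, $\|v\|_{C^{r+1}(J')}\leq C\tau^{-r-1}\|p_{c,\xi,\tau}\|$,
and Taylor's formula gives \eqref{eq:jet}.
If the $a_{c,\xi,\tau}$ are locally bounded, then \eqref{eq:jet} gives
$\|p_{c,\xi,\tau}\|\leq C+C\tau\|p_{c,\xi,\tau}\|$, so the $p_{c,\xi,\tau}$ are bounded.
The last assertion follows.
\end{proof}

Consider the set
\[
Z:=\{(c,\omega,u,\tau,p)\in J\times S^{n-1}\times(0,1]\times(0,1]\times E
\mid u^dp=u^dp_{c,\omega/u,\tau}\}.
\]
The right-hand side of the equation is polynomial in $(\omega,u,\tau)$ and analytic in $c$.
Hence $Z$ is semianalytic in $I\times S^{n-1}\times\RR^2\times E$.
The coordinate $u$ stands for $1/\lambda$.

\begin{lemma}\label{lem:rate}
\begin{itemize}
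\item[\rm(1)] Let $b$ be a localization at an interior point $t_0$ of $J$.
Then $b$ is obtained from a sequence such that, for some $\gamma>0$,
\begin{equation}\label{eq:rate}
\tau+\|p_{c,\xi,\tau}-b\|\leq C\lambda^{-\gamma}.
\end{equation}
\item[\rm(2)] If $c\in J$, $b$ stays in a bounded subset of $E$ and \eqref{eq:rate} holds,
then as $\lambda\to\infty$,
\[
\Re\psi(c+\tau\sigma,\eta)=\Re\int_0^\sigma b(\sigma',\eta)\,d\sigma'+o(1)
\qquad\text{uniformly for }|\sigma|,|\eta|\leq L^2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(1) Some point $(t_0,\omega,0,0,b)$ lies in $\overline Z$.
Along a curve given by Fact \ref{fact:sa} (1), we have $\tau+\|p-b\|=O(\epsilon)$,
while $u$ is comparable to a positive power of $\epsilon$.

(2) The left-hand side equals $\Re\int_0^\sigma a_{c,\xi,\tau}(\sigma',\eta)\,d\sigma'$.
By \eqref{eq:jet} and \eqref{eq:rate}, the error is at most $C\lambda^{-\gamma}$
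times a power of $L$.
\end{proof}

\subsection{Local Solvability for Analytic Coefficients}
\begin{proof}[Proof of Theorem \ref{thm:B} {\rm(1)}]
Take $J$ with $t_0$ in its interior.
Let $b$ be a positive localization at $t_0$, and set $q(\sigma):=\int_0^\sigma b$.
Then $q$ is bounded below and $q(\pm L)\geq C^{-1}L^2$.
Take a sequence as in Lemma \ref{lem:rate}.
For every fixed $N$, both points $c\pm\tau L$ eventually damp $(c,\xi)$ to order $N$,
and they tend to $t_0$. By Theorem \ref{thm:A}, $P$ is not locally solvable.

Conversely, suppose that $P$ is not locally solvable, and take data as in
Theorem \ref{thm:A} with $N\to\infty$.
Let $c'$ minimize $\Re\psi(\cdot,0)$ on $[t_-,t_+]$, so that $\Re\psi(c',0)\leq0$.
Let $\tau>0$ be minimal with $\Re\psi(c'+\tau,0)=\Re\psi(c',0)+1$.
Then $c'+\tau<t_+$ and $\tau\to0$.
For $s\in[c',c'+\tau]$, we have $\Re\psi(s,0)\leq1\leq L$, and $\Re\psi(s,\cdot)\geq-L$ on
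$B(0,NL)$. The Borel--Carath\'eodory inequality gives
$|\psi(s,\eta)-\psi(s,0)|\leq8/N$ for $|\eta|\leq1$. Hence
\[
\int_0^\sigma a_{c',\xi,\tau}(\sigma',\eta)\,d\sigma'
=\Re\psi(c'+\tau\sigma,0)-\Re\psi(c',0)+O(1/N)
\]
for $0\leq\sigma\leq1$ and $|\eta|\leq1$. The right-hand side is bounded.
Integrating \eqref{eq:jet}, we see as in Lemma \ref{lem:jet} that the $p_{c',\xi,\tau}$ are bounded.
A subsequence converges to a localization $b$ at $t_0$
which is independent of $\eta$ and satisfies $\int_0^1b=1$.

The numbers $(t_\pm-c')/\tau$ tend to $\pm\infty$, because the $a_{c',\xi,\tau}$ are locally
bounded while $\Re\psi(t_\pm,0)-\Re\psi(c',0)\to\infty$.
By the choice of $c'$, it follows that $\int_0^\sigma b\geq0$ for all $\sigma\in\RR$.
Since $b\neq0$, it is a positive localization.
\end{proof}

\begin{example}\label{ex}
Let $n=1$, let $p\geq1$ be odd, and let $q\geq0$ and $k,l\geq1$ be integers. Then
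\[
P=\partial_t-t^pD_x^l-it^qD_x^k
\]
is locally solvable at the origin if and only if $(k-1)(p+1)\geq l(q+1)$.
Indeed, $a_{c,\xi,\tau}(\sigma,0)=\tau^{p+1}\xi^l(\sigma+c/\tau)^p$ has a nonconstant limit
only if $c/\tau$ is bounded and $\tau\asymp\lambda^{-l/(p+1)}$.
Its leading coefficient is positive for $\xi>0$.
The terms containing $\eta$ then tend to $0$ exactly when $\tau^{q+1}\lambda^{k-1}\to0$.
For instance, Kannai's operator $\partial_t-tD_x^2$ becomes locally solvable
when $-iD_x^3$ is added, although $\Re a(t,\xi)$ is unchanged.
\end{example}

\subsection{Hypoellipticity for Analytic Coefficients}
In this subsection, we prove the two directions of Theorem \ref{thm:B} (2).

\begin{proposition}
Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} imply that $P$ is hypoelliptic.
\end{proposition}
\begin{proof}
Take $J$ with $t_0$ in its interior. By \eqref{eq:V}, for $c\in J$ and $\tau\leq1$,
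\[
\|p_{c,\xi,\tau}\|\geq C^{-1}\tau^{r+1}\sup_{t\in J}|\Re a(t,\xi)| .
\]
By (i), for large $\lambda$ we can choose $\tau=\tau(c,\xi)\leq1$ with $\|p_{c,\xi,\tau}\|=1$,
and any such $\tau$ tends to $0$ as $\lambda\to\infty$.
Together with (ii), this shows that the function $\tau^2+\|p-p(\cdot,0)\|^2$ vanishes
at all points with $u=0$ in the closure of $Z\cap\{\|p\|=1\}$.
By Fact \ref{fact:sa} (2), the estimate \eqref{eq:rate} holds uniformly for $c\in J$
with $b=b_{c,\xi}:=p_{c,\xi,\tau}(\cdot,0)$.
In particular $b_{c,\xi}$ is a real polynomial in $\sigma$ whose norm tends to $1$.

We claim that there is $M_0$ such that, for all $\xi\in\RR^n$ and all $s_-\leq c\leq s_+$ in $J$,
\begin{equation}\label{eq:bump}
\max\big(\Re\psi(s_-,0),\ \Re\psi(s_+,0)\big)\geq-M_0 .
\end{equation}
Otherwise both numbers tend to $-\infty$ along some sequence, and then $\lambda\to\infty$.
Moving $c$ to a maximum point, we may assume that $\Re\psi(\cdot,0)\leq0$ on $[s_-,s_+]$.
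Along a subsequence, $b_{c,\xi}$ tends to a nonzero localization $b$.
As in the preceding subsection, $(s_\pm-c)/\tau\to\pm\infty$,
so $\int_0^\sigma b\leq0$ for all $\sigma$. Then $b$ is negative, contrary to (iii).

Now let $J_{2\delta}\subset J$ and $c\in J_\delta$, fix $N$, and put
$q(\sigma):=\int_0^\sigma b_{c,\xi}$.
By \eqref{eq:bump} and Lemma \ref{lem:rate} (2), we have $q\geq-M_0-1$ on at least one of the
intervals $[-L^2,0]$ and $[0,L^2]$.
The polynomial $q(L^2\sigma)$ has a coefficient of modulus at least $C^{-1}L^2$,
so $\max|q|\geq C^{-1}L^2$ on that interval.
Therefore $q$ takes the value $(N+1)L$ there.
By Lemma \ref{lem:rate} (2), some $t_1$ with $|t_1-c|\leq\tau L^2$ damps $(c,\xi)$ to order $N$.

Define $G(s,\xi+\eta):=\operatorname{sgn}(c-t_1)\,e^{-\psi(s,\eta)}$ for $s$ between $c$ and $t_1$,
and $G:=0$ for the other $s$. Then
\[
-\partial_sG-aG=\delta_c-e^{-\psi(t_1,\eta)}\delta_{t_1},
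\]
and Proposition \ref{prop:par} applies with $M=1$.
\end{proof}

For the converse we need the following sublemma. It says that a holomorphic function of
polynomial size on a ball of radius $L$ has essentially constant size on much smaller balls.

\begin{sublemma}\label{sublem}
Consider a sequence of numbers $L\to\infty$, radii $\rho=o(L)$, and holomorphic functions
$g$ on $B(0,L)$ with $|g|\leq e^{KL}$, where $K$ is fixed.
If $L^{-1}\log\sup_{B(0,\rho)}|g|$ tends to $\nu\in[-\infty,K]$, then so does
$L^{-1}\log\sup_{B(\rho z,\rho\epsilon)}|g|$ for every fixed ball $B(z,\epsilon)\subset B(0,1)$.
\end{sublemma}
\begin{proof}
The upper bound is clear. Hadamard's three circles theorem, applied on complex lines
through $\rho z$ with radii $\rho\epsilon<2\rho<L/2$, gives
\[
\log\sup_{B(0,\rho)}|g|\leq(1-\vartheta)\log\sup_{B(\rho z,\rho\epsilon)}|g|+\vartheta KL,
\qquad\vartheta=\frac{\log(2/\epsilon)}{\log(L/2\rho\epsilon)} .
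\]
Since $\vartheta\to0$, the lower bound follows.
\end{proof}

\begin{proposition}
If $P$ is hypoelliptic, then {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold.
\end{proposition}
\begin{proof}
If (i) fails, a sequence of solutions $e^{i\xi\cdot x+\psi(s,0)}$ with $\lambda\to\infty$
is bounded on $J\times\RR^n$. This contradicts Lemma \ref{lem:hyp} (1).

Let $b$ be a localization at $t_0$, obtained from a sequence satisfying \eqref{eq:rate}.
Put $Q(\sigma,\eta):=\int_0^\sigma b(\sigma',\eta)\,d\sigma'$.
Fix a small $\delta\leq1$ and an integer $l$, and let $\omega:=\xi/\lambda$.
By Lemma \ref{lem:hyp} (1) and the Hahn--Banach theorem, there are $j$ and functionals
$E_1$ on $C^j(\overline{\Omega_\delta})$ and $E_0$ on $C^0(\overline{\Omega_\delta})$,
bounded along the sequence, such that
\[
(\omega\cdot D_x)^lu(c,0)=E_1(Pu)+E_0(u)\qquad\big(u\in C^\infty(\overline{\Omega_\delta})\big).
\]
Let $t_-<c<t_+$ with $t_\pm\to t_0$, and let $\theta$ be a cutoff for $[t_-,t_+]$.
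For $|\eta|\leq L$, we insert $u=\theta(s)e^{i(\xi+\eta)\cdot x+\psi(s,\eta)}$
and divide by $(\lambda+\omega\cdot\eta)^l$.
Since $Pu$ is supported on the two collars, we obtain
\begin{equation}\label{eq:bez}
1=g_+(\eta)e^{\psi(t_+,\eta)}+g_-(\eta)e^{\psi(t_-,\eta)}
+O\Big(\lambda^{1-l}\max_{t_-\leq s\leq t_+}|e^{\psi(s,\eta)}|\Big).
\end{equation}
Here $g_\pm$ are holomorphic on $B(0,L)$ and bounded by $\lambda^K$,
with $K$ depending on $l$.

Suppose that $b$ is negative. Then $Q$ is bounded above and $Q(\pm L)\leq-C^{-1}L^2$.
Take $l=2$, $t_\pm=c\pm\tau L$ and $\eta=0$.
By Lemma \ref{lem:rate} (2), the right-hand side of \eqref{eq:bez} tends to $0$,
which is absurd. This proves (iii).

Suppose that $b$ depends on $\eta$. Put $\beta_1:=1/\deg_\sigma Q$,
and give the monomial $\sigma^k\eta^\alpha$ the weight $k\beta_1+|\alpha|\beta_2$.
Choose $\beta_2\geq0$ minimal such that some monomial of $Q$ with $\alpha\neq0$ has weight $1$.
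Then all monomials of $Q$ have weight at most $1$.
Each of them contains $\sigma$, so $\beta_2<1$. Thus $\rho:=L^{\beta_2}=o(L)$, and
\[
L^{-1}Q(L^{\beta_1}\sigma,\rho z)\longrightarrow q(\sigma,z),
\]
where the polynomial $q$ depends on $z$ and $q(0,z)=0$.
For some $\alpha\neq0$, the coefficient of $z^\alpha$ in $q$ is a nonconstant polynomial in
$\sigma$. Choose $\sigma_-<0<\sigma_+$ at which it takes distinct nonzero values,
and set $q_\pm:=q(\sigma_\pm,\cdot)$.
Then $q_+$, $q_-$ and $q_+-q_-$ are nonconstant.

Take $t_\pm:=c+\tau L^{\beta_1}\sigma_\pm$. By Lemma \ref{lem:rate} (2),
uniformly for $|z|\leq1$,
\[
L^{-1}\Re\psi(t_\pm,\rho z)\to\Re q_\pm(z),\qquad
\max_{t_-\leq s\leq t_+}\Re\psi(s,\rho z)\leq C_2L ,
\]
where $C_2$ does not depend on $l$. With $l\geq C_2+2$, \eqref{eq:bez} becomes
\begin{equation}\label{eq:three}
g_+e^{\psi(t_+,\cdot)}+g_-e^{\psi(t_-,\cdot)}=1+o(1)\qquad\text{on }B(0,\rho).
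\end{equation}
Pass to a subsequence along which $L^{-1}\log\sup_{B(0,\rho)}|g_\pm|\to\nu_\pm\in[-\infty,K]$.
There is a point $z$ with $|z|<1$ at which exactly one of the three numbers
\[
\nu_++\Re q_+(z),\qquad\nu_-+\Re q_-(z),\qquad0
\]
is maximal. Let $\epsilon>0$ be small.
By Sublemma \ref{sublem}, the supremum over $B(\rho z,\rho\epsilon)$ of the corresponding term
of \eqref{eq:three} exceeds those of the other two terms by a positive power of $\lambda$.
This is impossible, and (ii) follows.
\end{proof}

\begin{corollary}
Let $I=\RR$, and let $a(t,\xi)$ be a polynomial with algebraic coefficients.
Then the hypoellipticity of $P$, and its local solvability at a point with $t_0$ algebraic,
are algorithmically decidable.
\end{corollary}
\begin{proof}
The $a_{c,\xi,\tau}$ are polynomials of bounded degree which depend polynomially on
$(c,\xi,\tau)$. Hence the conditions of Theorem \ref{thm:B} are first-order statements
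about the real field, and Tarski's decision procedure applies.
\end{proof}

\section{Hypoelliptic Systems}
In this section, we prove Theorem \ref{thm:C}. The coefficients are again only smooth.
We often omit $\zeta$ from the notation, and we write $P_\zeta:=\partial_t-A(t,\zeta)$.
Note that $Y(t,s)=O(1)$ for $|t-s|\leq|\zeta|^{-d}$.

\subsection{Green Matrices}
\begin{definition}
A \emph{Green matrix} on $[t_1,t_2]$ is a function of the form
\[
\SG(t,s)=
\begin{cases}
Y(t,t_1)\,\Pi\,Y(t_1,s)&(s<t),\\
Y(t,t_1)\,(\Pi-1)\,Y(t_1,s)&(s>t),
\end{cases}
\]
where $\Pi$ is an $m\times m$ matrix, not necessarily a projection.
\end{definition}

It satisfies $\partial_t\SG-A\SG=\delta_s$ and $-\partial_s\SG-\SG A=\delta_t$.
For two Green matrices, the identity $\Pi-\Pi'=(\Pi-1)\Pi'-\Pi(\Pi'-1)$ gives
\begin{equation}\label{eq:diff}
\SG(t,s)-\SG'(t,s)=\SG(t,t_2)\SG'(t_2,s)-\SG(t,t_1)\SG'(t_1,s)
\qquad(t_1<s,t<t_2).
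\end{equation}

\subsection{Sufficiency}
We construct a Green matrix which is nearly holomorphic in $\zeta$, and then correct it.

\begin{proof}[Proof of {\rm(b)} $\Rightarrow$ {\rm(a)}]
Let $J=[t_1,t_2]$ and $M$ be as in (b). Let $J_{3\delta}\subset J$, fix $N$,
and put $B':=B(\xi,2NL)$. We use (b) on $B'$ with a number $N_1$ in place of $N$,
where $N_1$ is large compared with $N$, $M$, $d$ and $1/\delta$.
The index $k$ is then the unique $j$ which maximizes $\|Y_j(t_2,t_1)\|$.
Hence it is constant on $B'$. Set $W(\zeta):=Y_k(t_2,t_1,\zeta)$.

For a vector $v$ and a covector $v^*$, let $\varepsilon_v$ and $\iota_{v^*}$ denote
exterior multiplication and contraction.
For $v,v^*$ in the standard bases, define an endomorphism of $\bigwedge^k\CC^m$ by
\[
\Gamma_{v^*,v}(t,s):=
\begin{cases}
\phantom{-}Y_k(t_2,t)\,\iota_{v^*}\,Y_{k+1}(t,s)\,\varepsilon_v\,Y_k(s,t_1)&(s<t),\\
-Y_k(t_2,s)\,\varepsilon_v\,Y_{k-1}(s,t)\,\iota_{v^*}\,Y_k(t,t_1)&(s>t),
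\end{cases}
\]
where $Y_{-1}=Y_{m+1}=0$. It is holomorphic in $\zeta$, and (b) gives
\begin{equation}\label{eq:Gamma}
|\Gamma_{v^*,v}(t,s)|\leq C\lambda^{3M-N_1|t-s|}\,|W| .
\end{equation}
Here $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product.
With $y:=Y(t_1,s)v$ and $y^*:=v^*Y(t,t_1)$, the two expressions for $\Gamma_{v^*,v}$ equal
$W\iota_{y^*}\varepsilon_y$ and $-W\varepsilon_y\iota_{y^*}$.
Recall that $\iota_{y^*}\varepsilon_y+\varepsilon_y\iota_{y^*}=y^*(y)$.
Hence, for any $U$ with $\langle W,U\rangle\neq0$, the numbers
$\langle\Gamma_{v^*,v},U\rangle/\langle W,U\rangle$ are the entries of a Green matrix $\SG_U$.
We put $\SG:=\SG_W$. By \eqref{eq:Gamma}, $\|\SG(t,s)\|\leq C\lambda^{3M-N_1|t-s|}$.

If $U_0$ is a unit vector orthogonal to $W$, the same bound holds for $\SG_{W+|W|U_0}$.
The entries of $\SG_{W+|W|U_0}-\SG$ are $\langle\Gamma_{v^*,v},U_0\rangle/|W|$.
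Denote by $\perp$ the component orthogonal to $W$. By \eqref{eq:diff},
\[
|\Gamma_{v^*,v}(t,s)^\perp|\leq C\lambda^{6M-N_1\delta}\,|W|\qquad(s,t\in J_{2\delta}).
\]
On the other hand, direct differentiation gives
\[
\frac{\partial}{\partial\bar\zeta_j}\frac{\langle\Gamma,W\rangle}{|W|^2}
=\frac{\langle\Gamma^\perp,(\partial_{\zeta_j}W)^\perp\rangle}{|W|^2},
\qquad
\sum_j\frac{|(\partial_{\zeta_j}W)^\perp|^2}{|W|^2}=\frac14\Delta\log|W|^2 .
\]
Since $\|Y^{\pm1}\|\leq e^{C\lambda^d}$, we have $\log|W|=O(\lambda^d)$ on $B(\xi,3NL)$.
Integrating the second identity against a cutoff function,
we see that its left-hand side has integral $O(\lambda^{d+1})$ over $B'$.
Therefore $\|\bar\partial\SG(t,s)\|_{L^2(B')}\leq C\lambda^{6M+d-N_1\delta}$.

Let $\SB$ be the Bergman projection of $B'$.
By the $L^2$ estimate for $\bar\partial$ \cite[Theorem 2.2.3]{Hor65},
$\|F-\SB F\|_{L^2(B')}\leq CL\|\bar\partial F\|_{L^2(B')}$. Hence
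\begin{equation}\label{eq:near}
\|\SG(t,s)-\SB\SG(t,s)\|_{L^2(B')}\leq\lambda^{6M+d+1-N_1\delta}\qquad(s,t\in J_{2\delta}).
\end{equation}

Fix $\theta\in C_c^\infty$ supported in $J_{2\delta}$ and equal to $1$ on $J_{3\delta/2}$.
For $c\in J_\delta$, set $H(s):=\theta(s)\SG(c,s)$ and $G(s):=\SB H(s)$. Then
\[
-\partial_sG-GA=\delta_c+\SB\big((H-\SB H)A\big)-\SB\big(\theta'\,\SG(c,s)\big).
\]
By the mean value property, the supremum of $\SB F$ on $B(\xi,NL)$ is at most a constant times
the quadratic mean of $F$ over $B'$. Thus $G$ is bounded by $\lambda^{3M+1}$ on $B(\xi,NL)$.
By \eqref{eq:near} and the decay of $\SG$, the last two terms are $O(\lambda^{-N-1})$ there
if $N_1$ is large enough. Proposition \ref{prop:par} shows that $P$ is hypoelliptic.
The operator $-\tP$ has the matrix symbol $-{}^t\!A(t,-\zeta)$ in place of $A$.
The same argument applies to it with $-{}^t\SG(s,c,-\zeta)$ in place of $\SG(c,s,\zeta)$.
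\end{proof}

\subsection{Necessity}
We now assume (a) and fix $t_0\in I$.
We say that an estimate holds \emph{on logarithmic strips} if, for every $N$, it holds for all
sufficiently large $\zeta$ with $|\Im\zeta|\leq N\log|\zeta|$.
The point of the next two lemmas is that $\delta$ and the exponents $M_1,M_2,\dots$
do not depend on $N$.

\begin{lemma}\label{lem:L2}
There exist $\delta$ and $M_1$ such that, on logarithmic strips,
\[
\|v\|_{L^2}\leq|\zeta|^{M_1}\|P_\zeta v\|_{L^2}\qquad\big(v\in H_0^1(J_{2\delta})\big),
\]
and the same estimate holds for the adjoint of $P_\zeta$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:hyp} (1) with $l=1$ in a fixed neighborhood of $(t_0,0)$.
If $\delta$ is small, the term $\|u\|_{C^0}$ can be absorbed for
$u\in C_c^\infty(\Omega_{4\delta})$, so $\|u\|_{C^0}\leq C\|Pu\|_{C^j}$.
By the Hahn--Banach theorem, there are matrix distributions $E_c$ $(c\in J_{3\delta})$,
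bounded in the dual of $C^j$, with $u(c,0)=E_c(Pu)$ for all such $u$.
They satisfy $\tP E_c=0$ where $x\neq0$.
By Lemma \ref{lem:hyp} (2) for $\tP$, they are bounded in
$C^\infty(\Omega_{4\delta}\cap\{x\neq0\})$.

Given $N$, choose $\chi\in C_c^\infty(X_{\min(\delta,1/N)})$ equal to $1$ near $0$.
Then $|e^{i\zeta\cdot x}|\leq|\zeta|$ on the support of $\chi$.
For smooth $v$ supported in $J_{3\delta}$,
\[
v(c)=E_c\big(\chi e^{i\zeta\cdot x}P_\zeta v\big)+E_c\big([P,\chi]e^{i\zeta\cdot x}v\big).
\]
The commutator contains only $x$-derivatives and vanishes near $x=0$.
Integrating by parts in $x$, we see that the last term is $O(|\zeta|^{-1})\sup|v|$. Hence
\begin{equation}\label{eq:Cj}
\sup|v|\leq C|\zeta|^{j+1}\|P_\zeta v\|_{C^j}.
\end{equation}
For $v\in H_0^1(J_{2\delta})$, put $\tilde v(t):=\int\phi(t-s)Y(t,s)v(s)\,ds$,
where $\phi$ is a mollifier of width $|\zeta|^{-d}$.
Then $P_\zeta\tilde v(t)=\int\phi(t-s)Y(t,s)P_\zeta v(s)\,ds$, and we have
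\[
\|P_\zeta\tilde v\|_{C^j}\leq C|\zeta|^{d(j+1)}\|P_\zeta v\|_{L^1},\qquad
\sup|v-\tilde v|\leq C\|P_\zeta v\|_{L^1}.
\]
Applying \eqref{eq:Cj} to $\tilde v$ proves the estimate.
For the adjoint, we exchange the roles of $P$ and $\tP$ and take complex conjugates.
\end{proof}

\begin{lemma}\label{lem:dich}
There exists $M_2$ such that, on logarithmic strips, there is a Green matrix
whose $\Pi$ is a projection and which satisfies
\begin{equation}\label{eq:dich}
\|\SG(t,s)\|\leq|\zeta|^{M_2-N|t-s|}\qquad(s,t\in J_\delta).
\end{equation}
\end{lemma}
\begin{proof}
We first use the construction of well-posed boundary problems due to M. Vishik
and L. H\"ormander (see \cite{Hor55}).
By Lemma \ref{lem:L2}, $P_\zeta$ has a right inverse $S_1$ on $L^2(J_{2\delta})$,
and its restriction to $H_0^1$ has an inverse $S_0$ on the closed subspace $P_\zeta H_0^1$.
Both have norm at most $|\zeta|^{M_1}$.
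Let $S$ be equal to $S_0$ on $P_\zeta H_0^1$ and to $S_1$ on its orthogonal complement.
The difference between $S$ and the solution operator of the forward Cauchy problem
takes values in $\ker P_\zeta$ and vanishes on $P_\zeta H_0^1$.
Hence the kernel of $S$ is a Green matrix $\SG$ on $[t_1,t_2]:=J_{2\delta}$.

We test $S$ on intervals of length $|\zeta|^{-d}$ adjacent to $s$ and to $t$,
lying outside the segment between them. This gives
$\|\SG(t,s)\|\leq C|\zeta|^{M_1+d}$ for $s,t\in J_{3\delta/2}$.

Let $\epsilon:=\min(\delta/2,1/N)$. If $t\in J_\delta$ and $P_\zeta v=0$ on
$[t-\epsilon,t+\epsilon]$, then Lemma \ref{lem:hyp} (1), applied to $e^{i\zeta\cdot x}v$
with $|x|<1/N$, gives
\[
|v(t)|\leq C_l|\zeta|^{1-l}\sup_{[t-\epsilon,t+\epsilon]}|v|\qquad\text{for every }l .
\]
The constant is uniform in $t$ by a finite covering.
We apply this to the columns of $\SG(\cdot,s)$ when $|t-s|>\epsilon$.
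For $|t-s|\leq\epsilon$ we have $N|t-s|\leq1$.
Thus \eqref{eq:dich} holds with $M_3:=M_1+d+2$ in place of $M_2$.

It remains to replace $\Pi$ by a projection. Put $\Pi(t):=Y(t,t_1)\Pi Y(t_1,t)$.
It has norm at most $|\zeta|^{M_3}$ on $J_\delta$, and
$\Pi(t)(\Pi(t)-1)=\SG(t,s)\SG(s,t)$ for $s<t$.
Taking $t-s=2\delta$, we see that the eigenvalues of $\Pi$ lie within $1/4$ of $\{0,1\}$.
Let $F(z)$ be $1$ for $|z-1|<1/2$ and $0$ for $|z|<1/2$.
Put $F_1:=F/z$ and $F_0:=(F-1)/(z-1)$, which are holomorphic on these discs.
The Green matrix of the projection $F(\Pi)$ equals $\SG(t,s)F_1(\Pi(s))$ for $s<t$
and $\SG(t,s)F_0(\Pi(s))$ for $s>t$.
By Cauchy's formula and Cramer's rule, $F_0(\Pi(s))$ and $F_1(\Pi(s))$ have norm at most
$C|\zeta|^{(m-1)M_3}$. The lemma follows with $M_2=mM_3+1$.
\end{proof}

\begin{proof}[Proof of {\rm(a)} $\Rightarrow$ {\rm(b)}]
Take $J=J_\delta$, and let $\Pi(t)$ be the family of projections given by Lemma \ref{lem:dich}.
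The propagator preserves the image and the kernel of $\Pi(t)$.
Let $k$ be the dimension of the kernel.
We change the inner product at each time $t$ so that these two subspaces become orthogonal,
keeping it unchanged on each of them.
Since $\|\Pi(t)\|\leq|\zeta|^{M_2}$, this changes the norms of the $Y_j$ by at most a fixed power
of $|\zeta|$.

Let $s\leq t$. By \eqref{eq:dich}, the singular values of $Y(t,s)$ on the image are at most
$|\zeta|^{M_2-N(t-s)}$, and so are the reciprocals of its singular values on the kernel.
Let $\Delta(t,s)$ be the product of the singular values on the kernel.
It is the modulus of a determinant, so $\Delta(t,s)=\Delta(t,r)\Delta(r,s)$.
Any product of $j$ of the $m$ singular values is obtained from $\Delta(t,s)$ by removing
values of the second kind and inserting values of the first kind.
At most $m$ such operations are needed, and at least one if $j\neq k$. Hence, in the new norms,
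\[
\Delta(t,s)\leq\|Y_k(t,s)\|\leq|\zeta|^{mM_2}\Delta(t,s),\qquad
\|Y_j(t,s)\|\leq|\zeta|^{mM_2-N(t-s)}\Delta(t,s)\quad(j\neq k).
\]
These inequalities imply (b).
\end{proof}

\end{document}
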